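\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jp}[1]{\langle#1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
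\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$L^p$--$L^q$ Carleman estimates across an interface]
{$L^p$--$L^q$ Carleman estimates across an anisotropic interface:\\
Lipschitz coefficients and sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend from $L^2$ to pairs of Lebesgue spaces the Carleman estimate of
Le~Rousseau and Lerner for elliptic operators with a jump at an interface.
The coefficients are piecewise Lipschitz, the interface is $C^{1,1}$, and the
geometric condition on the weight is unchanged. We obtain the optimal power of
the large parameter for all pairs $1<p\le q<\infty$ allowed by the Sobolev
embedding, apart from two triangles of exponents. In particular all such pairs
with $p\le2\le q$ are covered, and potentials in $L^{n/2}$ can be absorbed.
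On the two triangles, the estimate with an arbitrarily small loss is equivalent
to the Bochner--Riesz conjecture in $\R^{n-1}$. It therefore holds for $n=3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Carleman estimates}
Given a second-order elliptic operator $\cL$ and a real weight $\varphi$, we
study inequalities
\begin{equation}\label{eq:model}
\tau^{s}\norm{e^{\tau\varphi}w}_{L^q(\R^n)}
\le C\norm{e^{\tau\varphi}\cL w}_{L^p(\R^n)},\qquad \tau\ge\tau_1,
\end{equation}
for functions $w$ supported in a fixed compact set. For $p=q=2$, Lipschitz
coefficients, and a weight with H\"ormander's sub-ellipticity property, the best
exponent is $s=3/2$; see \cite[Chapters 17 and 28]{Ho}. To absorb a potential in
the scale-invariant space $L^{n/2}$ one needs \eqref{eq:model} with $s=0$ and
$1/p-1/q=2/n$. Such estimates were found for the Laplacian by D.~Jerison and
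C.~Kenig \cite{JK} and by C.~Kenig, A.~Ruiz and C.~Sogge \cite{KRS}, for smooth
coefficients by C.~Sogge \cite{So}, and for Lipschitz coefficients by H.~Koch
and D.~Tataru \cite{KT}. For the Laplacian with a linear weight on $\R^n$,
$n\ge3$, E.~Jeong, Y.~Kwon and S.~Lee \cite[Theorem 1.1]{JKL} proved that the
estimate with $s=0$ and $1<p<q<\infty$ holds on $C_c^\infty(\R^n)$ if and only if
\begin{equation}\label{eq:JKL}
\frac1p-\frac1q=\frac2n,\qquad
\frac{n^2-4}{2n(n-1)}\le\frac1p\le\frac{n+2}{2(n-1)}.
\end{equation}
Estimates up to a boundary, for $p\in\{2,\frac{2n}{n+2}\}$ and
$q\in\{2,\frac{2n}{n-2}\}$, are due to B.~Dehman, S.~Ervedoza and L.~Thabouti
\cite{DET} for the Laplacian, and to K.~Le~Balc'h and L.~Thabouti \cite{LBT}
for Lipschitz coefficients.

\subsection{Jump discontinuities}
For $\cL=-\dive(A\nabla)$ with $A$ discontinuous across a hypersurface, the
estimates we know of are all set in $L^2$. Scalar coefficients were treated by
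A.~Doubova, A.~Osses and J.-P.~Puel \cite{DOP} under a monotonicity assumption,
which was removed by J.~Le~Rousseau and L.~Robbiano \cite{LRR}. J.~Le~Rousseau
and N.~Lerner \cite{LRL} then proved the estimate for any piecewise smooth
matrix, and found the sharp condition on the slopes of the weight. M.~Bellassoued
and J.~Le~Rousseau \cite{BLR} considered general smooth elliptic transmission
problems. M.~Di~Cristo, E.~Francini, C.-L.~Lin, S.~Vessella and J.-N.~Wang
\cite{DFLVW} reached piecewise Lipschitz matrices and $C^{1,1}$ interfaces.
An $L^p$ version of these results is proposed in \cite[Section 2.2]{LBT} as an
expected extension, with a view to potentials in $L^r$, $r>n/2$.

We prove such a version, including the endpoint $r=n/2$, and we determine the
best exponent $s$ as a function of $(p,q)$. It does not depend on the jump.
When $p$ or $q$ lies outside $[\frac{2n}{n+2},\frac{2n}{n-2}]$, we do not know
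of an earlier determination of this exponent for Lipschitz coefficients, even
without a jump.

\subsection{Notation and statement of the main results}
Let $\Omega\subset\R^n$ be open, $n\ge2$. Let $\rho\in C^{1,1}(\Omega)$ be real,
with $d\rho\neq0$ on $\Sigma=\{\rho=0\}$, and put $\Omega_\pm=\{\pm\rho>0\}$.
Let $A_\pm$ be real, symmetric, positive-definite Lipschitz matrices on $\Omega$,
and let $\varphi_\pm\in C^{1,1}(\Omega)$ be real and equal on $\Sigma$. We set
\[
A=A_\pm,\quad \varphi=\varphi_\pm\quad\text{in }\Omega_\pm,
\qquad \cL=-\dive(A\nabla).
\]
For $K\subset\Omega$ compact, $\cW^p(K)$ is the space of functions $w$ supported
in $K$ whose restrictions $w_\pm$ belong to $W^{2,p}(\Omega_\pm)$ and satisfy
the transmission conditions
\[
w_+=w_-,\qquad (A_+dw_+-A_-dw_-)\cdot d\rho=0\qquad\text{on }\Sigma.
\]
We call $\varphi$ \emph{admissible} if the following two conditions hold.
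\begin{itemize}
\item[(H)] For each sign, there is $c>0$ such that, almost everywhere in a
neighborhood of $\Omega_\pm\cup\Sigma$, we have $|d\varphi_\pm|\ge c$ and, for all
$\xi\in\R^n$,
\[
\fq_2=\fq_1=0\ \Longrightarrow\ \{\fq_2,\fq_1\}\ge c.
\]
Here $\fq_2=A_\pm\xi\cdot\xi-A_\pm d\varphi_\pm\cdot d\varphi_\pm$ and
$\fq_1=A_\pm\xi\cdot d\varphi_\pm$.
\item[(T)] Let $y\in\Sigma$, and let $A_y,\Phi_y$ take the constant values
$A_\pm(y),d\varphi_\pm(y)$ in the half-spaces $\{\pm d\rho(y)\cdot x>0\}$. Then
$(\nabla-\Phi_y)\cdot A_y(\nabla-\Phi_y)v=0$ has no nonzero weak solution
$v=e^{ix\cdot\xi}u(d\rho(y)\cdot x)$ with $\xi\in\R^n$ and
$u\in H^1_{\rm loc}(\R)$ of polynomial growth.
\end{itemize}
Condition (H) is sub-ellipticity, and (T) is a form of the condition of
\cite{BLR}. They are only needed near $K$, since $\Omega$ may be shrunk. The
weights $\alpha_\pm\rho+\beta\rho^2/2$ of \cite{LRL} are admissible near the
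interface under the geometric condition $\alpha_+/\alpha_->\sup m_+/m_-$ of that
paper (Lemma~\ref{lem:weight}).

For $1<p\le q<\infty$ we define
\begin{align}
\kappa(p,q)&=\max\Big\{0,\ \ 1-\frac{n+2}2\Big(\frac1p-\frac1q\Big),\ \
\frac n2-\frac np+\frac1q,\ \ \frac nq-\frac1p-\frac{n-2}2\Big\},\label{eq:kappa}\\
\sigma(p,q)&=2-n\Big(\frac1p-\frac1q\Big)-\frac{\kappa(p,q)}2.\label{eq:sigma}
\end{align}
The set $\cB$ of \emph{exceptional pairs} is empty if $n=2$. For $n\ge3$ it is
\[
\cB=\Big\{\frac{2n}{n+2}<p\le q<2\Big\}\cup\Big\{2<p\le q<\frac{2n}{n-2}\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $\varphi$ be admissible and $K\subset\Omega$ compact. Let $1<p\le q<\infty$
with $(p,q)\notin\cB$, and let $J\in\{0,1,2\}$ satisfy $n(1/p-1/q)\le2-J$.
There are $C,\tau_1>0$ such that, for $\tau\ge\tau_1$ and $w\in\cW^p(K)$,
\begin{multline}\label{eq:main}
\sum_\pm\sum_{j=0}^J\tau^{\sigma(p,q)-j}
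\norm{e^{\tau\varphi}\nabla^jw_\pm}_{L^q(\Omega_\pm)}
+\sum_\pm\sum_{j=0}^1\tau^{2-j-\frac1p}
\norm{e^{\tau\varphi}\nabla^jw_\pm}_{L^p(\Sigma)}\\
\le C\norm{e^{\tau\varphi}\cL w}_{L^p(\Omega)}.
\end{multline}
\end{theorem}

Since $\sigma(2,2)=3/2$, the case $p=q=2$ contains the estimate of
\cite[Theorem 1.1]{LRL}, trace terms included. The value
$\sigma(2,\frac{2n}{n-2})=\frac34+\frac1{2n}$ is the one obtained without a jump
in \cite{DET,LBT}.

\begin{theorem}\label{thm:sharp}
Let $\varphi$ be admissible and $1<p\le q<\infty$. Assume that $A$ and $\varphi$
are $C^\infty$ near some interior point of $K\setminus\Sigma$. If
\eqref{eq:model} holds on $\cW^p(K)$, then $s\le\sigma(p,q)$.
\end{theorem}

On the Sobolev line, the range is exactly that of the flat Laplacian.

\begin{cor}\label{cor}
Let $n\ge3$, $1<p<q<\infty$ and $1/p-1/q=2/n$. Let $\varphi$ be admissible and
let $K$ have nonempty interior. Then \eqref{eq:model} holds on $\cW^p(K)$ with
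$s=0$ if and only if \eqref{eq:JKL} holds. In that case it also holds for
$\cL+V$, for any complex $V\in L^{n/2}(\Omega)$, with $\tau_1$ depending on $V$.
\end{cor}

It remains to consider the exceptional pairs. Put $p_*=2(n-1)/n$. The
Bochner--Riesz conjecture in $\R^{n-1}$ states that $(1-|\xi'|^2)_+^\lambda$ is
a Fourier multiplier of $L^{p_*}(\R^{n-1})$ for every $\lambda>0$.

\begin{theorem}\label{thm:BR}
For $n\ge3$ the following statements are equivalent.
\begin{enumerate}
\item The Bochner--Riesz conjecture holds in $\R^{n-1}$.
\item Theorem~\ref{thm:main} holds for all $(p,q)\in\cB$, with $\sigma(p,q)$
replaced by $\sigma(p,q)-\eps$, for every $\eps>0$.
\item For one operator, one admissible weight and one $K$ with nonempty
interior, \eqref{eq:model} holds on $\cW^{p_*}(K)$ with $p=q=p_*$ and every
$s<3/2$.
\end{enumerate}
\end{theorem}

\begin{rem}
Statement (1) is the theorem of Carleson and Sj\"olin \cite{CS} when $n=3$.
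Thus, for $n=2,3$ and data as in Theorem~\ref{thm:sharp}, the supremum of the
exponents $s$ in \eqref{eq:model} is $\sigma(p,q)$ for \emph{all}
$1<p\le q<\infty$ with $1/p-1/q\le2/n$. The preprint \cite{OA} presents a proof
of (1) for $n=4$, which gives the same conclusion in that dimension; we do not
use it elsewhere. For $n\ge5$, statement (2) remains conditional.
\end{rem}

\subsection{Sketch of the proof}\
\par\smallskip
\noindent{\bf Step 1: a layer of width $\tau^{-1}$.}
Condition (T) gives an $L^p$ estimate of elliptic strength in this layer around
$\Sigma$. The error is first of relative size $\tau^{-1}$, and iteration makes
it smaller than any power of $\tau$. After the layer is cut out, we are left
with two operators without jumps.

\smallskip
\noindent{\bf Step 2: cubes of side $\tau^{-1/2}$.}
We place the conjugated operator in an invertible self-adjoint system. Following
\cite{KT}, we freeze the coefficients on these cubes and control the error by the
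$L^2$ estimate. The inverse takes the form $E+E\cR E$, where $E$ is a Fourier
multiplier. For $E$ we follow \cite{JKL}, where the three nonzero expressions in
\eqref{eq:kappa} already appear.

\smallskip
\noindent{\bf Step 3: the remainder.}
Estimating $E\cR E$ through $L^2$ alone loses a power of $\tau$ for some pairs,
among them the endpoints of \eqref{eq:JKL} when $n\ge5$. We split $\cR$ into
pieces of relative size $\Lambda^{-1}$, for which each commutation with a
rotation costs a factor $\Lambda$. As in the vector field method of \cite{Kl},
commutation gives pointwise decay of the kernel, here with a loss
$\Lambda^{n-2}$. That bound enters the interpolation with a weight less than
$1/(n-1)$, so the pieces can be summed.

\section{Framework}

\subsection{Presentation}
Throughout, $\tau$ is large, and the constants in $\lesssim$ do not depend on it.
We write $\norm{\cdot}_p$ for the norm of $L^p(\R^n)$, $D=-i\nabla$, and
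$\jp x=(1+|x|^2)^{1/2}$. We set
\[
h=\tau^{-1},\qquad\delta=\tau^{-1/2},\qquad
v(x)=(e^{\tau\varphi}w)(hx),\qquad\rho_\tau(x)=\tau\rho(hx).
\]
In the variable $x$, the letters $A$ and $\Phi$ stand for $A(hx)$ and
$(d\varphi)(hx)$. Their Lipschitz constants on each side are $O(h)$. With
\[
P=-(\nabla-\Phi)\cdot A(\nabla-\Phi),
\]
understood in the weak sense, we have $Pv(x)=h^2(e^{\tau\varphi}\cL w)(hx)$.
Theorem~\ref{thm:main} will follow from two propositions.

\begin{pro}\label{pro:layer}
Assume {\rm(T)}, and let $1<p<\infty$ and $k\in\N$. For $w\in\cW^p(K)$,
\[
\norm v_{W^{2,p}(\{0<|\rho_\tau|<2\})}\lesssim\norm{Pv}_p+h^k\norm v_p.
\]
\end{pro}

\begin{pro}\label{pro:side}
Assume that $A$ and $\Phi$ have no jump and that {\rm(H)} holds near $K$. Let
$p,q,J$ be as in Theorem~\ref{thm:main}. For $v\in W^{2,p}(\R^n)$ supported in
$\tau K$,
\[
\norm v_{W^{J,q}}\lesssim\delta^{-\kappa(p,q)}\norm{Pv}_p.
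\]
\end{pro}

\subsection{Description in local coordinates}
Near a point of $\Sigma$ we may take $\rho$ as the last coordinate. Up to the
Jacobian factor, this $C^{1,1}$ change of variables preserves the form of the
operator, the regularity of the data, and (T). For $\xi'\in\R^{n-1}$ put, as in
\cite{LRL},
\[
s_\pm=\sum_{j<n}\frac{a^\pm_{nj}}{a^\pm_{nn}}\xi_j,\qquad
m_\pm=\Big(\sum_{j,k<n}\frac{a^\pm_{jk}}{a^\pm_{nn}}\xi_j\xi_k-s_\pm^2\Big)^{1/2}.
\]
For frozen coefficients and $\xi'\ne0$, a bounded solution
$e^{ix'\cdot\xi'}u(x_n)$ of the unconjugated equation has
$u(t)=c\,e^{-is_\pm t-m_\pm|t|}$. Continuity of the flux gives
$(a_{nn}^+m_++a_{nn}^-m_-)c=0$, so $c=0$. This is the complementing condition for
the system obtained by reflecting one side onto the other. The half-space
estimate of \cite{ADN} and the usual freezing of Lipschitz coefficients give,
uniformly in $x$ and $\tau$,
\begin{equation}\label{eq:ADN}
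\norm v_{W^{2,p}(B(x,1)\setminus\tau\Sigma)}
\lesssim\norm{Pv}_{L^p(B(x,2))}+\norm v_{L^p(B(x,2))}.
\end{equation}

\subsection{Choice of the weight function}
\begin{lem}\label{lem:weight}
Let $\Sigma_0\subset\Sigma$ be compact, and let $\alpha_\pm>0$ satisfy
$\alpha_+/\alpha_->m_+/m_-$ on $\Sigma_0$ for all $\xi'\neq0$. For $\beta$ large,
$\varphi_\pm=\alpha_\pm\rho+\beta\rho^2/2$ is admissible in a neighborhood of
$\Sigma_0$.
\end{lem}

\begin{proof}
Where $2\beta|\rho|\le\min\alpha_\pm$, we have
$\varphi_\pm''=\beta\,d\rho\otimes d\rho+O(1)$. Omitting the signs, on
$\fq_2=\fq_1=0$ we find
\[
\{\fq_2,\fq_1\}=2\varphi''(A\xi,A\xi)+2\varphi''(Ad\varphi,Ad\varphi)+O(1)
\ge c\beta-C.
\]
This gives (H). Let $u$ be as in (T). If $\xi'=0$, then
$u=e^{\alpha_+t}(c+dt)$ for $t>0$. Polynomial growth forces $u=0$ there, hence
everywhere. If $\xi'\ne0$, then
\[
u=e^{(\alpha_\pm-is_\pm)t}\big(c_\pm e^{m_\pm t}+d_\pm e^{-m_\pm t}\big),
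\qquad\pm t>0,
\]
and $c_+=0$. If $m_+<\alpha_+$, then $d_+=0$ too, and $u=0$. Otherwise the
hypothesis gives $m_->\alpha_-$, so $d_-=0$. The transmission conditions then
read $d_+=c_-$ and $-a^+_{nn}m_+d_+=a^-_{nn}m_-c_-$, and again $u=0$.
\end{proof}

\section{Estimates near the interface}

\subsection{Frozen coefficients}
We work in a chart with last coordinate $\rho$, whose range contains a cylinder
$B'\times[-r,r]$, with $B'$ a closed ball. For $z\in B'$, let $P_z$ be the
operator $P$ with coefficients frozen on each side at the point $(z,0)$ of
$\Sigma$. We put $L^p_c=e^{c|t|}L^p(\R)$.

\begin{lem}\label{lem:ode}
Let $\psi\in C_c^\infty(\R^{n-1})$. There is $c_0\in(0,1]$ with the following
property. Let $0<c'<c\le c_0$, and let $u\in W^{1,p}$ and $f,F\in L^p$ have
compact support, with $P_zu=f+\dive F$. Then, uniformly in $z\in B'$ and
$x'\in\R^{n-1}$,
\[
\norm{\psi(D')u(x',\cdot)}_{L^p_c}
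\lesssim\int\jp{x'-y'}^{-n-1}\norm{(f,F)(y',\cdot)}_{L^p_{c'}}\,dy'.
\]
\end{lem}

\begin{proof}
Let $U$ be the Fourier transform in $x'$ of
$\big(u,\,(A(\nabla-\Phi)u+F)_n\big)$, with the frozen coefficients. Put $t=x_n$
and $\theta=(z,\xi')$. The equation becomes
\[
\cD(\theta)U:=\partial_tU-\mathsf M_\pm(\theta)U
=\mathsf N_\pm(\theta)(\hat f,\hat F),\qquad U\in W^{1,p}(\R;\mathbb C^2),
\]
where $\pm$ is the sign of $t$. The matrices are continuous in $z$ and polynomial
in $\xi'$. Let $Z=B'\times\supp\psi$.

We first find $c_0$ such that, for $\theta\in Z$, no nonzero solution of
$\cD(\theta)U=0$ is $O(e^{c_0|t|})$. If there were none, we would have
$\theta_k\to\theta$ and solutions $U_k=O(e^{|t|/k})$ with $U_k(0)\to U_0\ne0$.
Take $\eta>0$ smaller than every positive real part of an eigenvalue of
$\mathsf M_+(\theta)$. For large $k$, the spectral projector of
$\mathsf M_+(\theta_k)$ for $\{\re\lambda>\eta\}$ annihilates $U_k(0)$. These
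projectors converge, so $e^{t\mathsf M_+(\theta)}U_0$ grows at most polynomially
as $t\to+\infty$. The same argument applies to $t<0$, and (T) is contradicted.

Given $\theta_0\in Z$, choose $c''\in(c',c)$ such that $\mathsf M_\pm(\theta_0)$
has no eigenvalue with real part $\pm c''$. On each half-line,
$\cD(\theta_0)$ maps $e^{c''|t|}W^{1,p}$ onto $L^p_{c''}$ with
finite-dimensional kernel. Continuity at $t=0$ is a condition of codimension
two, so $\cD(\theta_0)$ is Fredholm on the line. It is injective, and thus has a
bounded left inverse $\mathcal G_0$. For $\theta$ near $\theta_0$, the operator
$(\mathcal G_0\cD(\theta))^{-1}\mathcal G_0$ is a left inverse of $\cD(\theta)$.

A partition of unity on $Z$ now gives operators
$\mathcal G(\theta):L^p_{c'}\to L^p_c$, with all $\xi'$-derivatives uniformly
bounded, such that $U=\mathcal G(\theta)\cD(\theta)U$ for compactly supported
$U$. The inverse Fourier transform of
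$\psi(\xi')\mathcal G(z,\xi')\mathsf N_\pm(z,\xi')$ decays rapidly in operator
norm, uniformly in $z$. This is the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{pro:layer}}
Put $N_c(v)=\norm{e^{-c|\rho_\tau|}(|v|+|\nabla v|)}_p$. We claim that, for some
$c_0>0$ and all $0<c'<c\le c_0$,
\begin{equation}\label{eq:step}
N_c(v)\lesssim\norm{Pv}_p+hN_{c'}(v).
\end{equation}
By \eqref{eq:ADN}, uniformly in $0\le c\le1$,
\begin{equation}\label{eq:cacc}
N_c(v)\lesssim\norm{Pv}_p+\norm{e^{-c|\rho_\tau|}v}_p.
\end{equation}
Take a finite smooth partition of unity near $K$, each element $\chi$ being
supported either away from $\Sigma$ or in a cylinder as above, and put
$u=\chi(hx)v$. In the first case $|\rho_\tau|\gtrsim\tau$ on $\supp u$, so
$\norm{e^{-c|\rho_\tau|}u}_p\lesssim hN_{c'}(v)$.

In the second case we pass to the chart, where $\rho_\tau=x_n$. Let
$\psi(\xi')=\psi_0(\xi'/L)$, with $\psi_0\in C_c^\infty$ and $\psi_0(0)=1$. Then
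\[
\norm{e^{-c|x_n|}(1-\psi(D'))u}_p\lesssim L^{-1}N_c(v).
\]
We fix $L$, independently of $c$, so that these terms are absorbed in
\eqref{eq:cacc}. Lemma~\ref{lem:ode} then provides $c_0$.

Given $x'$, let $z$ be the point of $B'$ closest to $hx'$. At a point $(y',t)$ of
$\supp u$, the coefficients of $P$ and $P_z$ differ by $O(h(|x'-y'|+|t|))$. Hence
$P_zu=f+\dive F$, with
\[
(|f|+|F|)(y',t)\lesssim
\big(|Pv|+h\jp{x'-y'}\jp t(|v|+|\nabla v|)\big)(y',t)
\]
on the support of $\chi(h\,\cdot)$, and $f=F=0$ elsewhere. Apply
Lemma~\ref{lem:ode} at the point $x'$, with $(c+c')/2$ in place of $c'$. The
factor $\jp t$ is absorbed by the change of exponent. Young's inequality in $x'$
gives
\[
\norm{e^{-c|x_n|}\psi(D')u}_p\lesssim\norm{Pv}_p+hN_{c'}(v),
\]
and \eqref{eq:step} follows.

Using \eqref{eq:step} with exponents $c_0>c_1>\dots>c_k>0$, and then
\eqref{eq:cacc}, we get $N_{c_0}(v)\lesssim\norm{Pv}_p+h^k\norm v_p$. One more
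application of \eqref{eq:ADN} concludes the proof.\qed

\section{Estimates on each side}\label{sec:side}

We now prove Proposition~\ref{pro:side}. Choose
$\zeta_0\in C^\infty(\R^n;[0,1])$ vanishing near $K$, such that
$K_1=\supp(1-\zeta_0)$ is a compact subset of the open set where (H) holds. Put
$\zeta(x)=\zeta_0(hx)$. Modifying $A$ and $d\varphi$ away from $K_1$, we may
assume that $A$ and $\Phi$ are bounded and $O(h)$-Lipschitz on $\R^n$, with $A$
uniformly positive. We shall not use that $\Phi$ is a gradient.

\subsection{A self-adjoint system}
For $\Lambda\ge1$, let $A_\Lambda,\Phi_\Lambda$ be the convolutions of $A,\Phi$
with a nonnegative mollifier of radius $(\Lambda\delta)^{-1}$. Then
\begin{equation}\label{eq:moll}
|A_\Lambda-A|\lesssim\delta/\Lambda,\qquad
|\partial^\alpha A_\Lambda|\lesssim\delta^{1+|\alpha|}\Lambda^{|\alpha|-1}
\quad(\alpha\ne0),
\end{equation}
and likewise for $\Phi$. Let $P_\Lambda$ be the corresponding operator, with
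$P_\infty=P$. Constants will not depend on $\Lambda$. The following form of
H\"ormander's estimate is proved in Appendix~\ref{app:L2}.

\begin{lem}\label{lem:L2}
For $\Lambda=\delta^{-1/2}$ and $v\in H^2$ supported in $\tau K_1$, we have
$\delta\norm v_2\lesssim\norm{P_\Lambda v}_2$.
\end{lem}

We introduce the spaces $H^j_s=\jp{\delta x}^{-s}H^j(\R^n)$ and the symmetric
systems
\[
\cA_\Lambda=\begin{pmatrix}\delta+\zeta&P_\Lambda\\P_\Lambda^*&-\zeta\end{pmatrix},
\qquad\cA=\cA_\infty.
\]
Note that $\cA(0,v)=(Pv,0)$ when $\zeta v=0$.

\begin{lem}\label{lem:inv}
There is $\Lambda_0$ such that $\cA_\Lambda:H^1\to H^{-1}$ is invertible for
$\Lambda_0\le\Lambda\le\infty$, and
$\norm{\cA_\Lambda^{-1}}_{H_s^{-1}\to H^1_s}\le C_s\delta^{-1}$ for every $s\ge0$.
\end{lem}

\begin{proof}
First let $\Lambda=\delta^{-1/2}$. Let $u=(u_1,u_2)\in H^2$ and
$f=\cA_\Lambda u$. Then
\[
I:=\int(\delta+\zeta)|u_1|^2+\zeta|u_2|^2
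=\re\big((f_1,u_1)-(f_2,u_2)\big)\le\norm f_2\norm u_2.
\]
Let $\chi=\chi_0(\zeta/(M\delta))$, where $\chi_0$ is a cut-off equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$, and $M\ge1$ is a constant. Then
$\supp\chi\subset\tau K_1$, the first two derivatives of $\chi$ are
$O(\delta/M)$, and
\[
\delta\norm{u_1}_2+\delta\norm{(1-\chi)u_2}_2\le2(\delta I)^{1/2},\qquad
\norm{\chi P_\Lambda u_2}_2\le\norm f_2+3M\delta\norm{u_1}_2.
\]
Apply Lemma~\ref{lem:L2} to $\chi u_2$, and bound the commutator with the elliptic
estimate $\norm u_{H^2}\lesssim\norm f_2+\norm u_2$. This gives
\[
\delta\norm u_2\le C_M\big(\norm f_2+(\delta\norm u_2\norm f_2)^{1/2}\big)
+CM^{-1}\delta\norm u_2.
\]
Fixing $M$ large, we obtain $\delta\norm u_{H^2}\lesssim\norm f_2$. The elliptic
system $\cA_\Lambda$ is self-adjoint with domain $H^2$, so it is invertible.
Duality and interpolation bound its inverse by $C/\delta$ from $H^{-1}$ to $H^1$.

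By \eqref{eq:moll},
$\norm{\cA_\Lambda-\cA}_{H^1\to H^{-1}}\lesssim\delta/\Lambda$ for every
$\Lambda$. A Neumann series gives the case $s=0$ for all $\Lambda\ge\Lambda_0$.
For $s>0$ we use the argument of Combes and Thomas \cite{CT}. Conjugation by
$\min(\jp{\epsilon\delta x}^s,R)$ changes $\cA_\Lambda$ by an operator of norm
$O(s\epsilon\delta)$ from $H^1$ to $H^{-1}$. We fix $\epsilon$ small and let
$R\to\infty$.
\end{proof}

By this lemma and local elliptic regularity, $\cA_\Lambda^{-1}$ maps Schwartz
functions into every $W^{1,r}$, $1<r<\infty$. It preserves the Schwartz space if
$\Lambda<\infty$.

\subsection{Reduction to bounded frequencies}
Let $\Pi=\psi_0(D/L)$, where $\psi_0\in C_c^\infty(\R^n)$ is real,
$\psi_0(0)=1$, and $L$ is a constant. Put
\[
G_\Lambda=\Pi\cA_\Lambda^{-1}\Pi,\qquad G=G_\infty.
\]
These operators are self-adjoint.

\begin{pro}\label{pro:G}
For every $L$, and for $1<p\le q<\infty$ with $(p,q)\notin\cB$, we have
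$\norm G_{p\to q}\lesssim\delta^{-\kappa(p,q)}$.
\end{pro}

\begin{proof}[Proof that Proposition \ref{pro:G} implies Proposition \ref{pro:side}]
We have $\norm{(1-\Pi)u}_r\lesssim L^{-1}\norm{\nabla u}_r$. For $L$ large, the
$W^{1,r}$ estimate for elliptic operators with Lipschitz coefficients therefore
gives
\begin{equation}\label{eq:W1r}
\norm u_{W^{1,r}}\lesssim\norm{\cA_\Lambda u}_{W^{-1,r}}+\norm{\Pi u}_r.
\end{equation}
Take $r=p'$ and $u=\cA_\Lambda^{-1}\Pi g$. Since $\Pi$ maps $L^{q'}$ to $L^{p'}$,
duality yields
\begin{equation}\label{eq:half}
\norm{\Pi\cA_\Lambda^{-1}}_{W^{-1,p}\to L^q}\lesssim1+\norm{G_\Lambda}_{p\to q}.
\end{equation}
By density we may assume $v\in C_c^\infty$ and $\zeta v=0$. Then
$(0,v)=\cA^{-1}(Pv,0)$, and so
$\norm{\Pi v}_q\lesssim\delta^{-\kappa}\norm{Pv}_p$.

Let $[v]_j$ be the $L^q$ norm of $x\mapsto\norm v_{W^{j,p}(B(x,1))}$. These norms
are translation invariant. From \eqref{eq:ADN} and $p\le q$,
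\[
[v]_2\lesssim\norm{Pv}_p+[v]_0\lesssim\norm{Pv}_p+\norm{\Pi v}_q+L^{-1}[v]_1.
\]
The last term is absorbed for $L$ large. The Sobolev embedding on unit balls
gives $\norm v_{W^{J,q}}\lesssim[v]_2$.
\end{proof}

\subsection{Freezing the coefficients}\label{sec:freeze}
Partition $\R^n$ into cubes $Q$ of side $1/\delta$ and center $x_Q$. By Young's
inequality on the lattice of cubes, a bound $\norm G_{p\to q}\lesssim B$ with
$p\le q$ follows from
\begin{equation}\label{eq:loc}
\norm{(\delta(x-x_Q))^\alpha\,G\,\one_Q}_{p\to q}\le C_\alpha B
\qquad\text{for all $Q$ and all }\alpha\in\N^n.
\end{equation}
Fix $Q$ and translate $x_Q$ to $0$. Let $P_0$ be $P$ with coefficients frozen at
$0$. After a linear change of variables, uniformly bounded together with its
inverse, the symbol of $P_0$ is
\[
P_0(\xi)=c\big(|\xi'|^2+(\xi_n+i\beta)^2\big),\qquad c\sim1,\quad0\le\beta\lesssim1.
\]
If $\zeta(0)<1$, then $|\Phi(0)|\sim1$, and we arrange that $\beta=1$. With
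$m_0=\delta+\zeta(0)$, put
\[
\cA_0=\begin{pmatrix}m_0&P_0\\P_0^*&-m_0\end{pmatrix},
\qquad\text{so that}\qquad
\cA_0(\xi)^{-1}=\frac{\cA_0(\xi)}{m_0^2+|P_0(\xi)|^2}.
\]

Let $S=\{|\xi'|=1,\ \xi_n=0\}$. We write $\Theta^\gamma$ for a product of
$|\gamma|$ rotation fields $\xi_j\partial_k-\xi_k\partial_j$ with $j,k<n$. The
parameters $\mu,\nu$ will run over the elements of $2^{\N}\delta$ that are
$\lesssim1$. A matrix-valued function $e$ is a \emph{$\mu$-symbol} if, with
uniform constants,
\[
\supp e\subset\{\dist(\xi,S)\le C\mu\},\qquad
|\partial^\alpha\Theta^\gamma e|\le C_{\alpha\gamma}\mu^{-1-|\alpha|}.
\]
The symbols of $\Pi\cA_0^{-1}$ and $\Pi\cA_0^{-1}\Pi$ are sums $\sum_\mu e_\mu$
of $\mu$-symbols. To see this, use a smooth rotation-invariant dyadic partition in
$\dist(\xi,S)$. The symbol $\cA_0(\xi)$ is rotation invariant in $\xi'$, and
$m_0+|P_0(\xi)|\gtrsim\delta+\dist(\xi,S)$ on bounded sets.

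If $e$ is a $\mu$-symbol, so is $(\delta\partial)^\alpha e$. Hence
\begin{equation}\label{eq:comm}
(\delta x)^\alpha e(D)=\sum_{\alpha'\le\alpha}e_{\alpha'}(D)(\delta x)^{\alpha'},
\qquad\text{with $\mu$-symbols }e_{\alpha'}.
\end{equation}

With $\cV_\Lambda=\cA_\Lambda-\cA_0$, the resolvent identity reads
\begin{equation}\label{eq:res}
\cA_\Lambda^{-1}=\cA_0^{-1}+\cA_0^{-1}\cR_\Lambda\cA_0^{-1},\qquad
\cR_\Lambda=-\cV_\Lambda+\cV_\Lambda\cA_\Lambda^{-1}\cV_\Lambda.
\end{equation}
From now on finite values of $\Lambda$ lie in $2^\N\Lambda_0$. We put
$\cK_{\Lambda_0}=\cR_{\Lambda_0}$ and
$\cK_\Lambda=\cR_\Lambda-\cR_{\Lambda/2}$ for $\Lambda>\Lambda_0$. For $y\in Q$,
let $\Theta_y$ denote any of the fields
$(x_j-y_j)\partial_k-(x_k-y_k)\partial_j$ with $j,k<n$. Let $\ad_y^k$ denote $k$
successive commutations with such fields.

\begin{lem}\label{lem:K}
Let $\cK=(\delta x)^\alpha\cK_\Lambda$. For all $k,s\in\N$ there is
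$s'=s'(\alpha,k,s)$ such that, uniformly in $Q$ and $y\in Q$,
\[
\norm{\ad_y^k\cK}_{H^1_{s'}\to H_s^{-1}}\lesssim\delta\Lambda^{k-1}.
\]
\end{lem}

\begin{proof}
The entries of $\cV_\Lambda$ are sums of terms
$\partial^{\alpha_1}c(x)\partial^{\alpha_2}$ with $|\alpha_1|,|\alpha_2|\le1$.
Here $|c|\lesssim\delta\jp{\delta x}$, and the derivatives of $c$ obey the second
bound in \eqref{eq:moll}. The commutator of $\Theta_y$ with a first-order partial
derivative is, up to sign, another one or zero. Moreover
$|x-y|\lesssim\delta^{-1}\jp{\delta x}$. Therefore
\[
\norm{\ad_y^k\cV_\Lambda}_{H^1_{s+k+1}\to H^{-1}_s}\lesssim\delta\Lambda^{(k-1)_+}.
\]
Since $\cA_0$ commutes with $\Theta_y$, we have
$\ad_y\cA_\Lambda^{-1}=-\cA_\Lambda^{-1}(\ad_y\cV_\Lambda)\cA_\Lambda^{-1}$. Thus
$\ad_y^k\cR_\Lambda$ is a linear combination of products
\[
(\ad_y^{k_0}\cV_\Lambda)\,\cA_\Lambda^{-1}\,(\ad_y^{k_1}\cV_\Lambda)\cdots
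\cA_\Lambda^{-1}\,(\ad_y^{k_l}\cV_\Lambda),\qquad k_0+\dots+k_l=k.
\]
By Lemma~\ref{lem:inv}, each has norm $\lesssim\delta\Lambda^{(k-1)_+}$. For
$\alpha=0$, this settles the cases $k\ge1$ and $\Lambda=\Lambda_0$. For $k=0$ and
$\Lambda>\Lambda_0$, use that
$\cV_\Lambda-\cV_{\Lambda/2}=O(\delta/\Lambda)$ from $H^1_s$ to $H^{-1}_s$, and
\begin{equation}\label{eq:diff}
\cA_\Lambda^{-1}-\cA_{\Lambda/2}^{-1}
=-\cA_\Lambda^{-1}(\cA_\Lambda-\cA_{\Lambda/2})\cA_{\Lambda/2}^{-1}.
\end{equation}
Finally, the fields $\Theta_y$ turn $(\delta x)^\alpha$ into polynomials in
$\delta x$ with bounded coefficients. Leibniz' rule gives the general case.
\end{proof}

By \eqref{eq:diff}, $G_\Lambda\to G$ on $L^2$. In view of \eqref{eq:comm} and
\eqref{eq:res}, the bounds \eqref{eq:loc} reduce to bounds for operators of two
types:
\begin{equation}\label{eq:types}
E=\sum_\mu e_\mu(D),\qquad\qquad T=e_1(D)\,\cK\,e_2(D)\one_Q.
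\end{equation}
Here $e_\mu$ is a $\mu$-symbol, $e_1$ and $e_2$ are $\mu_1$- and $\mu_2$-symbols,
and $\cK$ is as in Lemma~\ref{lem:K}. The norms of the operators $T$ have to be
summed over $\mu_1,\mu_2$ and $\Lambda$.

Let $\check e_2$ be the convolution kernel of $e_2(D)$, and put
$u_y=\cK\,\check e_2(\cdot-y)$. For $y\in Q$, the kernel of $T$ is
\begin{equation}\label{eq:kernel}
T(x,y)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\,t_y(\xi)\,d\xi,\qquad
t_y(\xi)=e_1(\xi)e^{iy\cdot\xi}\hat u_y(\xi).
\end{equation}
A $\mu$-symbol has $L^2$ norm $O(1)$, because its support has measure $O(\mu^2)$.
So $\Theta_y^\gamma\check e_2(\cdot-y)$ is bounded in every $H^1_s$. By
Lemma~\ref{lem:K},
$\norm{\Theta_y^\gamma u_y}_{H^{-1}_s}\lesssim\delta\Lambda^{|\gamma|-1}$, and
Plancherel's formula gives
\begin{equation}\label{eq:ty}
\norm{(\delta\partial)^\alpha\Theta^\gamma t_y}_2
\lesssim\mu_1^{-1}\delta\Lambda^{|\gamma|-1}.
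\end{equation}

\subsection{The basic region of exponents}
We use the coordinates $a=1/p-1/2$ and $b=1/2-1/q$, in which
\[
\kappa=\max\Big\{0,\ 1-\frac{n+2}2(a+b),\ \frac12-na-b,\ \frac12-a-nb\Big\}.
\]

\begin{lem}\label{lem:basic}
The bounds \eqref{eq:loc} hold in the following cases.
\begin{enumerate}
\item $n\ge3$, $B=\max(1,\delta^{na+b-1/2})$, and
\begin{equation}\label{eq:region}
0\le a<\frac1{2(n-1)},\qquad\frac{1+(n-2)a}n\le b<\frac12.
\end{equation}
\item $n=2$, $B=\max(1,\delta^{2a+2b-1})$, and $0\le a,b<1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1=\sum_\nu\phi_\nu(\xi_n)$ be a Littlewood--Paley partition on the supports
of our symbols, with $|\xi_n|\sim\nu$ on $\supp\phi_\nu$ for $\nu>\delta$, and
$|\xi_n|\lesssim\delta$ for $\nu=\delta$. Since $1<p\le2\le q<\infty$, the
Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{eq:LP}
\norm E_{p\to q}\lesssim\sup_\nu\sum_{\mu\gtrsim\nu}\norm{(e_\mu\phi_\nu)(D)}_{p\to q}.
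\end{equation}

(1) Define $b_0=1/2-1/q_0$ by $b=(1-2a)b_0+a$. Then $1/n\le b_0<1/2$. We apply
Lemma~\ref{lem:interp}, checking its first hypothesis with Lemma~\ref{lem:ST} and
its second with Lemma~\ref{lem:phase}.

For $(e_\mu\phi_\nu)(D)$, Lemma~\ref{lem:ST} allows $M_0=\nu^{b_0}$ and
$\ell=1/\mu$. Lemma~\ref{lem:phase}, with $\Lambda=1$ and $|Z|\lesssim\mu\nu$,
allows $M_1=\nu$. Thus
\[
\norm{(e_\mu\phi_\nu)(D)}_{p\to q}\lesssim\nu^{a+b}\mu^{(n-1)a-1/2}.
\]
The exponent of $\mu$ is negative, so \eqref{eq:LP} gives
$\norm E_{p\to q}\lesssim\sup_\nu\nu^{na+b-1/2}\lesssim B$.

For $T$, let $f$ be supported in $Q$ and in a cylinder of radius $R$. By
\eqref{eq:comm} and Lemma~\ref{lem:ST},
$\norm{e_2(D)f}_{H^1_s}\lesssim\mu_2^{-1/2}\min(R,1/\delta)^{1/2}\norm f_2$.
Lemma~\ref{lem:K} with $k=0$ and Lemma~\ref{lem:ST} then allow
\[
M_0=\delta\Lambda^{-1}\mu_1^{b_0-1/2}\mu_2^{-1/2},\qquad\ell=1/\delta.
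\]
By \eqref{eq:kernel}, \eqref{eq:ty} and Lemma~\ref{lem:phase} with
$|Z|\lesssim\mu_1^2$, we may take $M_1=\delta\Lambda^{n-3}$. Therefore
\[
\norm T_{p\to q}\lesssim
\Lambda^{2(n-2)a-1}\,\mu_1^{b-1/2}\,\mu_2^{a-1/2}\,\delta^{1/2+(n-1)a}.
\]
The exponents of $\Lambda,\mu_1,\mu_2$ are negative. The sum of these norms is
thus $\lesssim\delta^{na+b-1/2}$.

(2) By the Hausdorff--Young inequality, a multiplier bounded by $M$ and supported
in a set of measure $V$ has norm $\lesssim MV^{a+b}$ from $L^p$ to $L^q$. The
terms in \eqref{eq:LP} are thus $\lesssim\mu^{-1}(\mu\nu)^{a+b}$, and
$\norm E_{p\to q}\lesssim B$. Factoring $T$ through $L^2$, with \eqref{eq:comm}
and Lemma~\ref{lem:K}, gives
$\norm T_{p\to q}\lesssim\delta\Lambda^{-1}\mu_1^{2b-1}\mu_2^{2a-1}$. The sum is
$\lesssim\delta^{2a+2b-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:G}}
Duality exchanges $a$ and $b$, so we may assume $a\le b$.

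Suppose $a<0$. Then $b>0$, and $b\ge1/n$ if $n\ge3$, because $(p,q)\notin\cB$.
So Lemma~\ref{lem:basic} applies at $(0,b)$. H\"older's inequality on $Q$ costs a
factor $\delta^{na}$ in \eqref{eq:loc}. We obtain the exponent $1/2-na-b$ if
$n\ge3$, and $1-2(a+b)$ if $n=2$, as required.

Suppose $a\ge0$. For $n=2$, Lemma~\ref{lem:basic} is the result. For $n\ge3$ put
\[
a_1=\frac{n-2}{2(n-1)(n+2)},\qquad b_1=\frac2{n+2}-a_1.
\]
Then $nb_1=1+(n-2)a_1$ and $na_1+b_1=1/2$. Consider the pentagon with vertices
\[
(0,0),\quad(0,1/n),\quad(a_1,b_1),\quad(b_1,a_1),\quad(1/n,0).
\]
At each vertex we have $\norm G_{p\to q}\lesssim\delta^{-1+(n+2)(a+b)/2}$, by
Lemma~\ref{lem:inv}, Lemma~\ref{lem:basic} and duality. By interpolation this
holds in the whole pentagon.

A point outside the pentagon with $a\le a_1$ satisfies \eqref{eq:region}. A point
outside it with $a>a_1$ satisfies $b>a_1$ and $a+b>a_1+b_1$. It therefore
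dominates, in both coordinates, a point of the segment from $(a_1,b_1)$ to
$(b_1,a_1)$. On that segment $G$ is uniformly bounded. Since $G$ is localized in
frequency on both sides, Bernstein's inequality gives
$\norm G_{p\to q}\lesssim1$.\qed

\section{Proof of the Carleman estimate}

\subsection{Patching the estimates together}
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$.
Write
\[
v=v^0+v^++v^-,\qquad v^\pm=\chi(\pm\rho_\tau)v,
\]
and let $\mathcal N$ be the left-hand side in Proposition~\ref{pro:layer}. The
first two derivatives of $\rho_\tau$ are bounded, so
$\norm{Pv^\pm}_p\lesssim\norm{Pv}_p+\mathcal N$. We apply
Proposition~\ref{pro:side} to $v^\pm$, with the data $A_\pm,\varphi_\pm$ and the
compact set $K\cap(\Omega_\pm\cup\Sigma)$. We apply the Sobolev embedding on each
side to $v^0$. With Proposition~\ref{pro:layer}, this gives
\[
\norm v_{W^{J,q}(\tau\Omega\setminus\tau\Sigma)}
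\lesssim\delta^{-\kappa}(\norm{Pv}_p+\mathcal N)
\lesssim\delta^{-\kappa}(\norm{Pv}_p+h^k\norm v_p).
\]
Since $v$ is supported in $\tau K$, we have $\norm v_p\lesssim\tau^n\norm v_q$.
Taking $k$ large, we find
\[
\norm v_{W^{J,q}(\tau\Omega\setminus\tau\Sigma)}\lesssim\delta^{-\kappa}\norm{Pv}_p,
\qquad\mathcal N\lesssim\norm{Pv}_p.
\]
By the trace theorem, $\mathcal N$ controls the $L^p(\tau\Sigma)$ norms of $v$
and of both traces of $\nabla v$. On each side,
$h^j|e^{\tau\varphi}\nabla^jw|(hx)\lesssim\sum_{i\le j}|\nabla^iv(x)|$ for
$j\le2$. Finally
$\norm{Pv}_p=\tau^{n/p-2}\norm{e^{\tau\varphi}\cL w}_p$, while the dilation
multiplies $L^q$ norms by $\tau^{n/q}$ and $L^p(\Sigma)$ norms by
$\tau^{(n-1)/p}$. This gives \eqref{eq:main}.\qed

\subsection{Proof of Corollary \ref{cor}}
On the line $1/p-1/q=2/n$ no pair is exceptional, and $\sigma=-\kappa/2$. There
$\kappa=0$ is equivalent to \eqref{eq:JKL}. This proves sufficiency.

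Conversely, assume $\norm v_q\lesssim\norm{Pv}_p$. Put the origin at an interior
point of $K\setminus\Sigma$, fix $v\in C_c^\infty(\R^n)$, and let
$\tau\to\infty$. We get $\norm v_q\lesssim\norm{P_0v}_p$, with $P_0$ the frozen
operator. Up to a linear change of variables this is the estimate for the
Laplacian with a linear weight. So \eqref{eq:JKL} holds by \cite{JKL}.

For the last assertion, write $V=V_1+V_2$, with $V_1$ small in $L^{n/2}$ and
$V_2$ bounded. By \eqref{eq:kappa} and \eqref{eq:sigma}, $\sigma(p,r)$ is
strictly decreasing in $r$. For $r<q$ close to $q$ we thus have $\sigma(p,r)>0$
and $(p,r)\notin\cB$. H\"older's inequality and Theorem~\ref{thm:main} give
\[
\norm{e^{\tau\varphi}Vw}_p\lesssim
\big(\norm{V_1}_{n/2}+\tau^{-\sigma(p,r)}\norm{V_2}_\infty\big)
\norm{e^{\tau\varphi}\cL w}_p,
\]
and the potential is absorbed.\qed

\section{Optimality of the exponent}\label{sec:sharp}

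We prove Theorem~\ref{thm:sharp}. The test functions are variants of those used
for constant coefficients in \cite[Section 3]{JKL}.

Put the origin at the given point. After a linear change of variables and
division by a constant, $P_0(\xi)=|\xi|^2-1+2i\xi_n$. Assume that
$\norm v_q\lesssim\delta^{-k}\norm{Pv}_p$ for $v\in C_c^\infty(B(0,c\tau))$. We
must show that $k\ge\kappa(p,q)$. A fixed test function gives $k\ge0$.

Let $0<\eps<1$ and $\mu=\delta^{1-\eps}$. We call $f$ \emph{adapted} if
\[
\supp\hat f\subset\{|\xi'|\le2,\ \mu/2\le\xi_n\le2\mu\},\qquad
|\partial^\alpha\hat f|\lesssim\mu^{-|\alpha|}.
\]
By Taylor's formula, $P=P_0+W$ up to an operator with coefficients
$O((h\jp x)^M)$. Here $W$ is a finite linear combination of terms
$h^lx^\alpha D^{\alpha'}$ with $l\ge\max(1,|\alpha|)$. For $f$ adapted, put
$v_0=P_0^{-1}f$ and $v_{j+1}=-P_0^{-1}Wv_j$. On the Fourier side $W$ is a
differential operator, and $|P_0(\xi)|\ge\mu$ on $\supp\hat f$. Since
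$h/\mu^2=\delta^{2\eps}$, induction gives
\[
\supp\hat v_j\subset\supp\hat f,\qquad
|\partial^\alpha\hat v_j|\lesssim\delta^{2\eps j}\mu^{-1-|\alpha|}.
\]
So $v_j$ and its derivatives are $O(\delta^{2\eps j}\mu^{-1}\jp{\mu x}^{-N})$ for
every $N$.

Let $v=\chi_0(hx)\sum_{j<M}v_j$, where $\chi_0\in C_c^\infty(B(0,c))$ equals $1$
near $0$. Given $N$, we have $\norm{Pv-f}_p\lesssim\delta^N$ if $M$ is large.
Pairing $v$ with a second adapted function $g$, we obtain, for every $N$,
\begin{equation}\label{eq:test}
\Big|\int\frac{\hat f\,\overline{\hat g}}{P_0(\xi)}\,d\xi\Big|
\lesssim\delta^{-k}\norm f_p\norm g_{q'}
+\delta^{2\eps}\mu^{-1}|\supp\hat f\cap\supp\hat g|+\delta^N.
\end{equation}

Take nonzero nonnegative bump functions $\chi$ and $\phi$, with $\chi$ supported
near $0$ and $\phi$ in $(1/2,2)$, $\phi(1)=1$. Take
$\psi\in C_c^\infty(\{|\xi'|<2\})$ equal to $1$ near the unit sphere. We define
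three adapted functions by $\hat f_i=\phi(\xi_n/\mu)\,g_i(\xi')$, where
\[
g_1=\chi\Big(\frac{\xi_1-1}\mu\Big)\prod_{1<j<n}\chi\Big(\frac{\xi_j}{\mu^{1/2}}\Big),
\qquad g_2=\chi^{(n)}\Big(\frac{|\xi'|-1}\mu\Big),\qquad g_3=\psi.
\]
For $1<r<\infty$,
\[
\norm{f_1}_r\lesssim\mu^{\frac{n+2}2(1-\frac1r)},\qquad
\norm{f_2}_r\lesssim\mu^{\frac{n+2}2-\frac nr},\qquad
\norm{f_3}_r\lesssim\mu^{1-\frac1r}.
\]
The first and third bounds follow by scaling. The second follows from
$|f_2(x)|\lesssim\mu^{(n+2)/2}\jp{\mu x}^{-N}$, which we check in polar
coordinates. The Fourier transform of the measure of $\mathbb S^{n-2}$ is
$O(\jp{x'}^{-(n-2)/2})$, together with its derivatives. For $|x'|\le1/\mu$, we
move the $n$ derivatives off $\chi$ by integration by parts in $|\xi'|$. This
gives $\mu^{n+2}\jp{x'}^{n-(n-2)/2}\lesssim\mu^{(n+2)/2}$. For $|x'|\ge1/\mu$,
that Fourier transform is a sum of two terms $e^{\pm i|x'|}$ times a symbol of
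order $-(n-2)/2$. Integration by parts against the exponentials gives
$\mu^2|x'|^{-(n-2)/2}(\mu|x'|)^{-N}$. The decay in $\mu x_n$ comes from $\phi$.

For $f=g=f_1$, the support has measure $\sim\mu^{(n+2)/2}$, and on it
$-\im(1/P_0)\gtrsim1/\mu$. The last two terms of \eqref{eq:test} are negligible,
and we get
\[
k\ge(1-\eps)\Big(1-\frac{n+2}2\Big(\frac1p-\frac1q\Big)\Big).
\]
For $(f,g)=(f_2,f_3)$ or $(f_3,f_2)$, the common support has measure $O(\mu^2)$.
The integral in \eqref{eq:test} is $\mu(c_nI+o(1))$, with $c_n>0$ and
\[
I=\iint\frac{\chi^{(n)}(r)\phi(t)^2}{r+it}\,dr\,dt
=n!\iint\frac{\chi(r)\phi(t)^2}{(r+it)^{n+1}}\,dr\,dt.
\]
We have $I\neq0$ if the support of $\chi$ is small. The two choices give
\[
k\ge(1-\eps)\Big(\frac n2-\frac np+\frac1q\Big),\qquad
k\ge(1-\eps)\Big(\frac nq-\frac1p-\frac{n-2}2\Big).
\]
Letting $\eps\to0$ completes the proof.\qed

\section{The exceptional pairs}

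We prove Theorem~\ref{thm:BR}. Statement (2) implies (3), since
$(p_*,p_*)\in\cB$ and $\sigma(p_*,p_*)=3/2$. In this section, $\eps>0$ is
arbitrarily small and may change from line to line.

\subsection{Sufficiency of the Bochner--Riesz conjecture}
Assume (1). Let $m$ be supported in an interval of length $O(\eta)$ within
$[1/4,4]$, with $|m^{(j)}|\lesssim\eta^{-j}$ for $j\le2$. Then
\begin{equation}\label{eq:bump}
\norm{m(|D'|^2)}_{p_*\to p_*}\lesssim\eta^{-\eps}.
\end{equation}
Indeed, with a fractional derivative,
$m(t)=c_\eps\int_t^\infty(s-t)^\eps m^{(1+\eps)}(s)\,ds$, and
$\int_0^\infty s^\eps|m^{(1+\eps)}(s)|\,ds\lesssim\eta^{-\eps}$.

\begin{lem}\label{lem:crude}
There is $N=N(n)$ with the following property. Let $0<\eta\le\mu$, and let $t_y$
be supported in $\{\dist(\xi,S)\le C\mu\}$, with $\mu$ small. Assume that
$\norm{(\eta\partial)^\alpha\Theta^\gamma t_y}_2\le M$ for all $y$ and
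$|\alpha|+|\gamma|\le N$. Then the operator with kernel
$\int e^{i(x-y)\cdot\xi}t_y(\xi)\,d\xi$ has norm
$\lesssim M\mu\,\eta^{-2-\eps}$ on $L^{p_*}$.
\end{lem}

\begin{proof}
Use a smooth partition of the plane of $(|\xi'|,\xi_n)$ into squares of side
$\eta$, indexed by $j$. Only $O(\mu^2/\eta^2)$ of them are needed. Expand each
piece in a Fourier series in these two variables and in spherical harmonics in
$\xi'/|\xi'|$. This gives $t_y=\sum_{j,l}c_{jl}(y)m_{jl}(\xi)$, where $m_{jl}$ is
the product of a spherical harmonic and of two modulated bumps of width
$O(\eta)$, one in $|\xi'|$ and one in $\xi_n$.

Let $\jp l$ be the size of the frequencies in the mode $l$, the two planar
variables being scaled to unit size. By \eqref{eq:bump}, the multiplier norm of
$m_{jl}$ on $L^{p_*}$ is $\lesssim\jp l^{C(n)}\eta^{-\eps}$. By Parseval's
identity, $(\sum_j|c_{jl}(y)|^2)^{1/2}\lesssim M\eta^{-1}\jp l^{-N}$. Since
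$p_*\le2$, the Cauchy--Schwarz and Minkowski inequalities give
\[
\sum_j\norm{c_{jl}f}_{p_*}
\lesssim\frac\mu\eta\,\Big\Vert\Big(\sum_j|c_{jl}f|^2\Big)^{1/2}\Big\Vert_{p_*}
\lesssim M\mu\,\eta^{-2}\jp l^{-N}\norm f_{p_*}.
\]
The operator is $f\mapsto(2\pi)^n\sum_{j,l}m_{jl}(D)(c_{jl}f)$, and the sum over
$l$ converges for $N$ large.
\end{proof}

We apply this to the operators \eqref{eq:types}. For $e_\mu(D)$, take $\eta=\mu$
and $M\sim1$; the norm is $\lesssim\mu^{-1-\eps}$, and this is obvious if
$\mu\sim1$. For $T$ with $\mu_1$ small, take $\eta=\delta$ and use \eqref{eq:ty};
the norm is $\lesssim\Lambda^N\delta^{-1-\eps}$. For $T$ with $\mu_1\sim1$, the
H\"older and Hausdorff--Young inequalities, with \eqref{eq:comm} and
Lemma~\ref{lem:K}, give
\[
\norm{Tf}_{p_*}\lesssim\delta^{-\frac n{2n-2}}\norm{Tf}_{H^0_n}
\lesssim\delta^{-\frac n{2n-2}}\,\delta\mu_2^{-1}\norm f_{p_*}
\lesssim\delta^{-1}\norm f_{p_*}.
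\]
The sums over $\mu,\mu_1,\mu_2$ cost only logarithms. The reduction of
Section~\ref{sec:freeze} thus gives
$\norm{G_\Lambda}_{p_*\to p_*}\lesssim\Lambda^N\delta^{-1-\eps}$. Let
$\norm\cdot_{[r]}$ be the norm from $W^{-1,r}$ to $W^{1,r}$. From \eqref{eq:W1r}
and \eqref{eq:half},
\begin{equation}\label{eq:crude}
\norm{\cA_\Lambda^{-1}}_{[p_*]}\lesssim\Lambda^N\delta^{-1-\eps}.
\end{equation}

We remove the factor $\Lambda^N$ by repeated interpolation. Call
$r\in(p_*,2]$ \emph{good} if
$\sup_{\Lambda\le\infty}\norm{\cA_\Lambda^{-1}}_{[r]}\lesssim\delta^{-1-\eps}$
for every $\eps$. The exponent $2$ is good by Lemma~\ref{lem:inv}. If $r$ is good,
then \eqref{eq:diff} and \eqref{eq:moll} give
\[
\norm{\cA_\Lambda^{-1}-\cA_{\Lambda/2}^{-1}}_{[r]}
\lesssim\Lambda^{-1}\delta^{-1-\eps}.
\]
Let $\theta=1/(2N+2)$ and $1/r_1=(1-\theta)/r+\theta/p_*$. Interpolation with
\eqref{eq:crude} bounds this difference by $\Lambda^{-1/2}\delta^{-1-\eps}$ at
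the exponent $r_1$. It also bounds $\cA_{\Lambda_0}^{-1}$ there. Summing over
$\Lambda$, we see that $r_1$ is good.

Good exponents therefore accumulate at $p_*$. Interpolating with
Proposition~\ref{pro:G} at $p=q=\frac{2n}{n+2}<p_*$, we get
$\norm G_{p_*\to p_*}\lesssim\delta^{-1-\eps}$. By duality this also holds at the
point $(a,b)=(-\frac1{2n-2},\frac1{2n-2})$.

The part of $\cB$ where $a<0$ is covered by two triangles. Their vertices are
this point, $(0,1/n)$, and either $(0,0)$ or $(-1/n,1/n)$. On the first,
$\kappa=1-(n+2)(a+b)/2$; on the second, $\kappa=1/2-na-b$. By interpolation and
duality, $\norm G_{p\to q}\lesssim\delta^{-\kappa-\eps}$ throughout $\cB$. The
deduction of Theorem~\ref{thm:main} from the bound on $G$ is unchanged, and (2)
follows.

\subsection{Necessity of the Bochner--Riesz conjecture}
Assume (3); all norms here are in $L^{p_*}$. Put the origin at an interior point
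of $K\setminus\Sigma$, and normalize $P_0$ as in Section~\ref{sec:sharp}. We have
$\norm v\lesssim\delta^{-1-\eps}\norm{Pv}$. Let $R=\delta^{-1+2\eps}$. For $v$
supported in $B(0,R)$, the Lipschitz bounds and ellipticity give
$\norm{(P-P_0)v}\lesssim\delta^{1+2\eps}(\norm{P_0v}+\norm v)$. Absorbing the
last term, we obtain for all large $R$
\begin{equation}\label{eq:flat}
\norm v\lesssim R^{1+\eps}\norm{P_0v},\qquad v\in C_c^\infty(B(0,R)).
\end{equation}

With $\psi,\phi$ as in Section~\ref{sec:sharp} and $\mu$ small, let
$m_\mu(\xi)=\psi(\xi')\phi(\xi_n/\mu)/P_0(\xi)$ and $R=\mu^{-1-\eps}$. The kernel
of $m_\mu(D)$ and its derivatives are $O(\mu^{-1}\jp{\mu x}^{-N})$. Their $L^1$
norms outside $B(0,R/4)$ are thus smaller than any power of $\mu$. For $f$
supported in $B(0,R/4)$, we cut $m_\mu(D)f$ off outside $B(0,R/2)$ and apply
\eqref{eq:flat}. Summing over translates gives
$\norm{m_\mu(D)}\lesssim\mu^{-1-\eps}$.

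By de Leeuw's theorem \cite{dL}, restricting a continuous multiplier to a
hyperplane does not increase its norm. On $\xi_n=\mu$ we have
$P_0=|\xi'|^2-(1-i\mu)^2$, and $(1-\psi)/P_0$ is a multiplier uniformly in $\mu$.
After dilation and complex conjugation, we obtain on $L^{p_*}(\R^{n-1})$
\[
\norm{(|D'|^2-z)^{-1}}\lesssim|\im z|^{-1-\eps}
\qquad\text{for nonreal $z$ near $1$}.
\]

Let $\chi\in C_c^\infty(\R)$. The function $\chi((1-t)/\mu)$ has an almost
analytic extension supported in $|z-1|\lesssim\mu$, whose $\bar\partial$
derivative is $O(\mu^{-3}|\im z|^2)$. The Cauchy--Pompeiu formula gives
$\norm{\chi((1-|D'|^2)/\mu)}\lesssim\mu^{-\eps}$. Up to a smooth multiplier,
$(1-|\xi'|^2)^\lambda_+$ is a dyadic sum of such multipliers with coefficients
$\mu^\lambda$. Taking $\eps<\lambda$ proves (1).\qed

\appendix
\section{Auxiliary results}

\subsection{A few facts from Fourier analysis}
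Here $n\ge3$. A \emph{cylinder of radius $R$} is a set $\{|x'-z'|\le R\}$ with
$R\ge1$.

\begin{lem}\label{lem:ST}
Let $e$ be a $\mu$-symbol, and let $f$ be supported in a cylinder of radius $R$.
Then
\[
\norm{e(D)f}_2\lesssim\mu^{-1/2}\min(R,1/\mu)^{1/2}\norm f_2.
\]
If $\hat u$ is supported where $\dist(\xi,S)\lesssim\mu$ and
$|\xi_n|\lesssim\nu$, and if $b_0=1/2-1/q_0\ge1/n$, then
$\norm u_{q_0}\lesssim\mu^{1/2}\nu^{b_0}\norm u_2$.
\end{lem}

\begin{proof}
For $g$ supported in a ball of radius $R$ in $\R^{n-1}$, the Agmon--H\"ormander
estimate gives $\int_{|\xi'|=r}|\hat g|^2\lesssim R\norm g_2^2$; see
\cite[Theorem 7.1.26]{Ho}. By scaling it is uniform in $r>0$. Integrating in $r$
gives the first bound with $R$, and Plancherel's formula gives it with $1/\mu$.

By the Stein--Tomas theorem \cite[Chapter IX]{St}, the extension operator maps
$L^2(\mathbb S^{n-2})$ to $L^{q_0}(\R^{n-1})$ for $q_0\ge2n/(n-2)$. With the
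Cauchy--Schwarz inequality in the radius, this gives the factor $\mu^{1/2}$; for
$\mu\sim1$, Bernstein's inequality suffices. Bernstein's inequality in $x_n$ gives
the factor $\nu^{b_0}$.
\end{proof}

\begin{lem}\label{lem:phase}
Let $t$ be supported in $\{(|\xi'|,\xi_n)\in Z\}$, where $Z$ lies in a fixed
bounded subset of the plane. There is $N=N(n)$ such that, for every
$\Lambda\ge1$,
\[
\Big|\int e^{ix\cdot\xi}t(\xi)\,d\xi\Big|\lesssim
\Lambda^{n-2}\jp{x'}^{-\frac{n-2}2}|Z|^{1/2}
\sum_{|\gamma|\le N}\Lambda^{-|\gamma|}\norm{\Theta^\gamma t}_2.
\]
\end{lem}

\begin{proof}
Let $d=n-2$, and let $F$ be a function on $\mathbb S^d$ with
$\sum_{|\gamma|\le N}\Lambda^{-|\gamma|}\norm{\Theta^\gamma F}_{L^2}\le1$. We
claim that
\[
\Big|\int_{\mathbb S^d}e^{iz\cdot\omega}F(\omega)\,d\omega\Big|
\lesssim\Lambda^d\jp z^{-d/2}.
\]
For $|z|\le\Lambda^2$ this follows from the Cauchy--Schwarz inequality. For
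$|z|\ge\Lambda^2$, the Sobolev embedding on caps of radius $1/\Lambda$ gives
\[
|\nabla^jF|\lesssim\Lambda^{d/2+j}\le\Lambda^{d/2}|z|^{j/2},\qquad j\le d+1.
\]
The caps of radius $|z|^{-1/2}$ around $\pm z/|z|$ contribute
$O(\Lambda^{d/2}|z|^{-d/2})$. At distance $\sim2^k|z|^{-1/2}$ from these points,
each integration by parts gains a factor $2^{-k}$. After $d+1$ of them the dyadic
pieces sum to the same bound. This proves the claim.

Apply it on each sphere $|\xi'|=r$, with $z=rx'$. Since
$r^d\jp{rx'}^{-d/2}\lesssim r^{d/2}\jp{x'}^{-d/2}$ for bounded $r$, the
Cauchy--Schwarz inequality on $Z$ concludes.
\end{proof}

\begin{lem}\label{lem:interp}
Let $q_0\ge2$ and $\ell\gtrsim1$. Let $T$ be an integral operator such that
\[
\norm{Tf}_{q_0}\le M_0\min(R,\ell)^{1/2}\norm f_2,\qquad
|T(x,y)|\le M_1\jp{x'-y'}^{-\frac{n-2}2},
\]
the first bound holding whenever $f$ is supported in a cylinder of radius $R$.
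Let $0\le a<\frac1{2(n-1)}$, $1/p=1/2+a$ and $1/q=(1-2a)/q_0$. Then
\[
\norm T_{p\to q}\lesssim M_0^{1-2a}M_1^{2a}\,\ell^{1/2-(n-1)a}.
\]
\end{lem}

\begin{proof}
The case $a=0$ is immediate. For $a>0$, a Whitney decomposition in $(x',y')$,
stopped at scale $1$, gives $T=\sum_{R\in2^\N}T_R$. Here $T_R$ is a sum of terms
$\one_{I\times\R}\,T\,\one_{I'\times\R}$, where $I,I'$ are dyadic cubes of side
$R$ and $\jp{x'-y'}\sim R$ on $I\times I'$. Each cube occurs $O(1)$ times. Thus
\[
\norm{T_R}_{2\to q_0}\lesssim M_0\min(R,\ell)^{1/2},\qquad
\norm{T_R}_{1\to\infty}\lesssim M_1R^{-(n-2)/2}.
\]
By the Riesz--Thorin theorem,
$\norm{T_R}_{p\to q}\lesssim M_0^{1-2a}M_1^{2a}\min(R,\ell)^{1/2-a}R^{-(n-2)a}$.
The series is geometric on either side of $R=\ell$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:L2}}\label{app:L2}
We omit the index $\Lambda=\delta^{-1/2}$, and we may assume that $v$ is real.
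Put $g=A\Phi\cdot\Phi$, $X=A\Phi$ and $Y=-\dive A\nabla-g$. We identify $X$ with
$X\cdot\nabla$, so that $P=Y+2X+\dive X$. On $\tau K_1$ we have $g\sim1$. The
bracket of $\fq_2=A\xi\cdot\xi-g$ and $\fq_1=X\cdot\xi$ is $B_0(\xi)+Xg$, where
\[
B_0(\xi)=2\sum_{j,k,l}a_{jk}(\partial_jX_l)\xi_k\xi_l-(XA)\xi\cdot\xi.
\]

This bracket is linear in $(\nabla A,\nabla\Phi)$. Its coefficients and the set
$\fq_2=\fq_1=0$ depend continuously on $(A,\Phi)$. The mollification averages the
derivatives over balls on which $(A,\Phi)$ varies by $o(1)$. Hence (H) persists:
on $\tau K_1$, the bracket is $\ge ch$ where $\fq_2=\fq_1=0$.

The quadratic form $B(\xi)=B_0(\xi)+(Xg/g)A\xi\cdot\xi$ has coefficients $O(h)$,
and it equals the bracket on $\fq_2=0$. By homogeneity,
\[
B(\xi)\ge ch|\xi|^2-Ch(X\cdot\xi)^2.
\]
Let $\omega=\dive X+Xg/g$. By \eqref{eq:moll}, $\omega=O(h)$ and
$\nabla\omega=O(h\delta^{1/2})$. Integration by parts gives
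\begin{align*}
2(Yv,Xv)&=\int B(\nabla v)-\int\omega\,(A\nabla v\cdot\nabla v-gv^2)\\
&=\int B(\nabla v)-(Yv,\omega v)+\int v\,A\nabla v\cdot\nabla\omega\\
&\ge ch\norm{\nabla v}_2^2
-Ch\big(\norm{Xv}_2^2+\norm{Yv}_2\norm v_2+\delta^{1/2}\norm v_{H^1}^2\big).
\end{align*}
Also $\int gv^2=\int A\nabla v\cdot\nabla v-(Yv,v)$, which gives
$\norm v_2\lesssim\norm{\nabla v}_2+\norm{Yv}_2$. For small $h$ it follows that
\[
\norm{Yv+2Xv}_2^2=\norm{Yv}_2^2+4\norm{Xv}_2^2+4(Yv,Xv)\gtrsim h\norm v_{H^1}^2.
\]
Since $h=\delta^2$ and $\dive X=O(h)$, the lemma follows.\qed

\end{document}
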